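\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\title{Singular minimizers of convex vectorial integrals\\ at convex corners in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system $-\dive DW(\nabla u)=f$ in a convex polygon, with zero boundary values, where $f$ is smooth and $W$ is smooth and uniformly convex with $p$-growth. For every $\lambda\in(1-1/p,1)$ we construct an example in which $|\nabla u|$ behaves like $|x|^{\lambda-1}$ at a vertex. The Lipschitz and second order estimates which hold in convex domains for single equations are therefore false for systems. For $p=2$, the known $H^{3/2-\varepsilon}$ regularity is optimal even in a square. Our solutions are periodic in $\log|x|$ after rescaling, and we show for $p=2$ that they cannot be replaced by separable ones.

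\medskip
\noindent\textbf{R\'esum\'e.} Pour tout $\lambda\in(1-1/p,1)$, nous construisons un syst\`eme variationnel r\'egulier, uniform\'ement convexe et \`a croissance $p$, dont la solution du probl\`eme de Dirichlet dans un polygone convexe v\'erifie $|\nabla u|\asymp|x|^{\lambda-1}$ en un sommet. L'exposant $1-1/p$ est optimal.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\RR^2$ be a bounded convex polygon with a vertex at $0$, and let $1<p<\infty$. We consider the solution $u\in W^{1,p}_0(\Omega;\RR^m)$ of
\begin{equation}\label{D}
\left\{
\begin{alignedat}{2}
-\dive DW(\nabla u)&=f&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}
\right.
\end{equation}
where $f\in C^\infty(\overline\Omega;\RR^m)$ and $W\in C^\infty(\RR^{m\times2})$ satisfies
\begin{equation}\label{W}
c\,(1+|Z|)^{p-2}\,\mathrm{Id}\le D^2W(Z)\le C\,(1+|Z|)^{p-2}\,\mathrm{Id}\qquad\forall Z\in\RR^{m\times2}.
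\end{equation}
Here and below $c$ and $C$ denote positive constants. The map $u$ is the unique minimizer of $\int_\Omega (W(\nabla u)-f\cdot u)$. We ask whether the convexity of $\Omega$ keeps $u$ regular at the vertices.

It does so under several structural assumptions. For the Laplacian, $u\in H^2(\Omega)$ by the theorem of Kadlec~\cite{K}. The same is true in convex polygons for symmetric systems with constant coefficients, see \cite{KMR}. Call a norm $H$ on $\RR^{m\times 2}$ \emph{elliptic} if $H^2$ is smooth, with positive definite Hessian, away from $0$. For $W=H^p/p$, the stress $DW(\nabla u)$ belongs to $W^{1,2}(\Omega)$ in the following two cases:
\begin{itemize}
\item $m=1$ and $H$ is any elliptic norm, by Antonini--Cianchi--Ciraolo--Farina--Maz'ya~\cite{ACCFM};
\item $m$ is arbitrary, $H$ is Euclidean and $p>4-2\sqrt2$, by Cianchi--Maz'ya~\cite{CM} and Balci--Cianchi--Diening--Maz'ya~\cite{BCDM}.
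\end{itemize}
For a general $W$ with $p=2$, solutions are smooth inside $\Omega$ (Morrey~\cite{M}). Up to the boundary, the translation method of Savar\'e~\cite{S} and Ebmeyer--Frehse~\cite{EF} gives $u\in H^s(\Omega)$ for $s<3/2$. This is the regularity of a crack tip, and it does not require convexity. To our knowledge, it was not known whether convexity allows any improvement. We prove that it does not.

We begin with the model problem in an open sector $K$ with vertex $0$ and opening less than $\pi$:
\begin{equation}\label{S}
\left\{
\begin{alignedat}{2}
\dive\big(H(\nabla u)^{p-1}DH(\nabla u)\big)&=0&&\quad\text{in }K,\\
u&=0&&\quad\text{on }\partial K\setminus\{0\}.
\end{alignedat}
\right.
\end{equation}
By a \emph{regular solution} of \eqref{S} we mean a solution $u\in C^\infty(\overline K\setminus\{0\};\RR^m)$ whose gradient vanishes nowhere in $\overline K\setminus\{0\}$. Corner singularities are usually sought among separable solutions. Here these give no sign of trouble:

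\begin{theorem}\label{T1}
Let $p=2$ and let $H$ be an elliptic norm. Then no regular solution of \eqref{S} is homogeneous of degree $\lambda\in(0,1)$.
\end{theorem}

Singular solutions appear as soon as we allow oscillations in $\log|x|$:

\begin{theorem}\label{T2}
Let $1<p<\infty$ and $1-1/p<\lambda<1$. There exist $m\ge 2$, an elliptic norm $H$ on $\RR^{m\times2}$, a number $\ell>0$ and a regular solution $u$ of \eqref{S} such that
\begin{equation}\label{DSS}
u(e^\ell x)=e^{\lambda\ell}u(x)\qquad\forall x\in K.
\end{equation}
In particular, $c|x|^{\lambda-1}\le|\nabla u(x)|\le C|x|^{\lambda-1}$ in $K$.
\end{theorem}

For problem \eqref{D}, we deduce

\begin{theorem}\label{T3}
Let $1<p<\infty$ and $1-1/p<\lambda<1$. There exist $m\ge2$, an integrand $W$ satisfying \eqref{W} and $f\in C^\infty(\overline\Omega;\RR^m)$, vanishing near the vertices, such that the solution of \eqref{D} is smooth in $\overline\Omega\setminus\{0\}$ and
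\[
c|x|^{\lambda-1}\le|\nabla u(x)|\le C|x|^{\lambda-1}\qquad\text{near }0.
\]
Thus $\nabla u\notin L^{2/(1-\lambda)}(\Omega)$ and $DW(\nabla u)\notin W^{1,2}(\Omega)$. If $p=2$, then $u\notin H^{1+\lambda}(\Omega)$.
\end{theorem}

The lower bound on $\lambda$ cannot be reduced. This follows from the next statement, which is the conclusion of the translation method \cite{S,EF} in our setting; we include its short proof.

\begin{proposition}\label{P4}
Under assumption \eqref{W}, the solution of \eqref{D} satisfies $\nabla u\in L^q(\Omega)$ for every $q<2p$. If $p=2$, then $u\in H^s(\Omega)$ for every $s<3/2$.
\end{proposition}

Hence, for the class \eqref{W}, the exponents $2p$ and $3/2$ are sharp in \emph{every} convex polygon.

\begin{remark}
Our construction gives no bound on $m$, and we do not know whether two components suffice. The ellipticity ratio of $W$ depends on $p$, on $\lambda$ and on the angle.
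\end{remark}

\begin{remark}
We first find the gradient and the stress, with a quadratic separation property, and then obtain the integrand by convex extension. This is the scheme of the interior counterexamples of \v Sver\'ak--Yan~\cite{SY} and Mooney--Savin~\cite{MS} in dimensions $\ge3$. Those examples are explicit homogeneous maps. We take instead as unknown the scalar two-point function $u(x)\cdot w(y)$, where $w$ is a stream function of the stress. The separation property then becomes a \emph{linear} differential inequality, governed by John's ultrahyperbolic operator~\cite{J}.
\end{remark}

\section{Proofs}

A linear change of variables preserves the class of elliptic norms, so we may assume that $K=\{0<x_1<x_2\}$. We write points as $x=(rt,r)$ and $y=(r's,r')$, and we set
\[
z=s-t,\qquad \rho=\log(r'/r).
\]
Given $\RR^m$-valued maps $u$ and $w$, the matrix field $\sigma=(\partial_2w,-\partial_1w)$ is divergence free, and
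\[
\nabla u(x):\sigma(y)=\big(\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}\big)\big(u(x)\cdot w(y)\big).
\]
Suppose that $u(x)\cdot w(y)=r^\lambda r'^{\mu}\kappa(t,s,\rho)$. Since $\partial_{x_1}=r^{-1}\partial_t$ and $\partial_{x_2}=\partial_r-r^{-1}t\,\partial_t$, we get
\begin{equation}\label{L}
\nabla u(x):\sigma(y)=r^{\lambda-1}r'^{\mu-1}L\kappa,\qquad
L=(t-s)\partial_t\partial_s+(\mu+\partial_\rho)\partial_t-(\lambda-\partial_\rho)\partial_s.
\end{equation}

\medskip
\noindent\textit{Proof of Theorem~\ref{T1}.}
Assume that $u$ is such a solution and let $\sigma=H(\nabla u)DH(\nabla u)$, with columns $\sigma_1,\sigma_2$. By Euler's identity, $w=(x_2\sigma_1-x_1\sigma_2)/\lambda$ satisfies $\sigma=(\partial_2w,-\partial_1w)$. Thus \eqref{L} holds with $\mu=\lambda$ and with a smooth $\kappa=\kappa(t,s)$ which vanishes for $t=0$ and $t=1$. Put $P=L\kappa$, $e(t)=P(t,t)>0$ and
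\[
g(t,s)=\kappa(t,s)-\kappa(s,t)+\frac1\lambda\int_t^se .
\]
The monotonicity of $D(H^2)$ gives
\[
Lg=P(t,s)+P(s,t)-e(t)-e(s)\le0,
\]
with equality for $t=s$. Since $g$ is antisymmetric, $Lg=-2\lambda g_s$ on the diagonal. Hence $g$ vanishes there together with its first and second derivatives.

Let $N(z)$ be the maximum of $0$, $g_s$ and $-g_t$ on the segment $\{s-t=z\}\cap[0,1]^2$. Then $N(z)\le Cz^2$. For $z>0$, the inequality $Lg\le0$ yields $-g_{ts}\le2\lambda N(z)/z$. Integrating from the diagonal, once in $t$ and once in $s$, we find
\[
N(z)\le2\lambda\int_0^zN(\zeta)\,\frac{d\zeta}{\zeta}.
\]
By iteration $N(z)\le C\lambda^nz^2$ for every $n$, so $N=0$ and $g(0,1)\le0$. This contradicts $g(0,1)=\lambda^{-1}\int_0^1e>0$. \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{T2}.}
Set
\[
\mu=1-(p-1)(1-\lambda),\qquad\beta=\lambda+\mu=2-p(1-\lambda),\qquad\gamma=1+\beta.
\]
Our assumption on $\lambda$ gives $0<\mu<1$, $1<\beta<2$ and $2<\gamma<3$. The theorem rests on the following

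\begin{proposition}\label{Key}
There exist $m$, $\ell>0$, a compact interval $I$ containing $[0,1]$ in its interior, and smooth maps $U,V:\Sigma=I\times(\RR/\ell\ZZ)\to\RR^m$ with $U(0,\cdot)=U(1,\cdot)=0$, which have the following property. Let $\theta=(t,\log r)$, $u=r^\lambda U(\theta)$ and $w=r^\mu V(\theta)$. Define $F$ and $G$ by
\[
\nabla u=r^{\lambda-1}F(\theta),\qquad(\partial_2w,-\partial_1w)=r^{\mu-1}G(\theta).
\]
Then, for all $\theta,\theta'\in\Sigma$,
\begin{equation}\label{sep}
F(\theta):G(\theta)=1,\qquad|F(\theta):G(\theta')|\le1-c\dist(\theta,\theta')^2.
\end{equation}
\end{proposition}

By \eqref{L}, we have to find $\kappa$, vanishing for $t=0$ and $t=1$, such that $L\kappa$ attains a nondegenerate maximum equal to $1$ on the line $\{z=\rho=0\}$. In Steps 1--5 we use the variables $(t,z,\rho)$, in which
\[
L=z\partial_z^2-\beta\partial_z+(\mu+\partial_\rho-z\partial_z)\partial_t .
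\]
In particular, for $a=a(t,\rho)$,
\begin{equation}\label{mon}
L(z^ja)=j(j-\gamma)z^{j-1}a+z^j(\mu-j+\partial_\rho)\partial_ta .
\end{equation}
We set $d^2=z^2+\min\{\rho^2,1\}$ and $T=\{t\ge0,\ z\ge0,\ t+z\le2,\ \rho\in\RR\}$.

\smallskip
\noindent\textit{Step 1. A solution near $z=0$.}
Let $\psi(\rho)=e^{-\varepsilon\rho^2}$, with $\varepsilon>0$ small, and define the Schwartz functions
\[
\varphi(\rho)=\int_{-\infty}^\rho e^{\mu(\rho'-\rho)}\psi(\rho')\,d\rho',\qquad
\psi_1=(1-\mu)\psi-\psi',\qquad
\psi_2=\frac{2\pi^2}{\beta(\beta-1)}\big((2-\mu)\psi_1-\psi_1'\big).
\]
We require $2\varepsilon<(1-\mu)(2-\mu)$, so that $\psi_2(0)>0$. With $S(t)=\sin(2\pi t)/(2\pi)$, let
\[
\kappa_0=S(t)\,\varphi-\frac{2\sin^2\pi t}{\beta}\,\psi\,z
+\frac{\pi\sin2\pi t}{\beta(\beta-1)}\,\psi_1z^2
-\frac{2\sin^2\pi t}{3(2-\beta)}\,\psi_2z^3 .
\]
This function vanishes for $t=0$ and $t=1$. Using \eqref{mon} and $\mu\varphi+\varphi'=\psi$, we obtain
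\[
B:=1-L\kappa_0=1-\psi+\psi_2z^2+z^3R(t,\rho),
\]
where $R$ is periodic in $t$ and rapidly decreasing in $\rho$. Hence $|B|\le Cd^2$ for $|z|\le2$, and there exist $\delta,\rho_0>0$ such that
\begin{equation}\label{good}
c\,d^2\le B\le\tfrac98\qquad\text{on }\ \mathcal G=\{|z|\le\delta\}\cup\{|z|\le2,\ |\rho|\ge\rho_0\},
\end{equation}
for all real $t$. We must now correct $\kappa_0$ outside $\mathcal G$.

\smallskip
\noindent\textit{Step 2. The moments.}
For $\rho>0$, put $v=1-e^{-\rho}\in(0,1)$ and $\omega(v)=(1-v)^\lambda v^{-1-\beta}$. For $0<\xi\le2$ and $h$ continuous on $T$ with $|h|\le Cd^2$, define
\[
M_\xi(h)=\int_0^1\!\!\int_0^\xi h\big(t,\,v(\xi-t),\,\rho(v)\big)\,\omega(v)\,dt\,dv .
\]
This is an integral over pairs with $y-x=(\xi,1)$, as in the translation method. On the surface of integration we have $z\le\xi$ and $d\le Cv$. Since $\beta<2$, the integral converges and $M_\xi(d^2)\le C\xi$.

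Along this surface, $\frac{d}{dt}=\partial_t-v\partial_z$ and $\frac{d}{dv}=(\xi-t)\partial_z+\frac1{1-v}\partial_\rho$. A direct computation gives
\[
\omega\,L\kappa=\frac{d}{dt}\Big[\omega\,(\mu\kappa+\kappa_\rho-z\kappa_z)\Big]+\frac{d}{dv}\Big[(1-v)^{1+\lambda}v^{-\beta}\kappa_z\Big].
\]
Let $\kappa\in C^2(T)$ be bounded together with its derivatives, and assume that it vanishes for $t=0$. Then, for $0<\tau<1$,
\begin{multline}\label{flux}
\int_\tau^1\!\!\int_0^\xi\omega\,L\kappa\,dt\,dv=\int_\tau^1(\mu\kappa+\kappa_\rho)\big(\xi,0,\rho(v)\big)\,\omega\,dv\\
-(1-\tau)^{1+\lambda}\tau^{-\beta}\int_0^\xi\kappa_z\big(t,\tau(\xi-t),\rho(\tau)\big)\,dt .
\end{multline}
Applied to $\kappa_0$, this yields
\begin{equation}\label{exp}
\int_\tau^1\!\!\int_0^\xi\omega B\,dt\,dv=\big(\xi-S(\xi)\big)\int_\tau^1\omega\,dv+S(\xi)\int_\tau^1(1-\psi)\,\omega\,dv+\tau^{-\beta}\Phi(\tau),
\end{equation}
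where $\Phi$ is smooth near $0$. By analytic continuation of the Beta integral,
\[
\int_\tau^1\omega\,dv=\frac{\tau^{-\beta}}{\beta}-\frac{\lambda\,\tau^{1-\beta}}{\beta-1}+b+o(1),\qquad
b=\frac{\Gamma(-\beta)\,\Gamma(1+\lambda)}{\Gamma(1-\mu)} .
\]
We have $b>0$ because $1<\beta<2$. The number $a=\int_0^1(1-\psi)\,\omega\,dv$ is positive and tends to $0$ with $\varepsilon$. We fix $\varepsilon$ so that $a\le b$.

The left-hand side of \eqref{exp} has a finite limit as $\tau\to0$. The terms in $\tau^{-\beta}$ and $\tau^{1-\beta}$ must therefore cancel, and since $S(\xi)\le\xi$,
\begin{equation}\label{pos}
M_\xi(B)=b\big(\xi-S(\xi)\big)+aS(\xi)\ge a\xi\qquad\forall\xi\in(0,2].
\end{equation}

\smallskip
\noindent\textit{Step 3. A correction with zero moments.}
We claim that there exist $\eta>0$ and a function $h$ on $T$ such that $h/z^\gamma$ is continuous with compact support, and
\begin{equation}\label{h}
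\eta d^2\le B-h\le\tfrac{11}{8}\quad\text{on }T,\qquad M_\xi(h)=0\quad\forall\xi\in(0,2].
\end{equation}

Let $B_1=B-\eta d^2$. By \eqref{good} and \eqref{pos}, we can choose $\eta$ so that $\eta d^2\le1/8$ on $T$, $B_1\ge0$ on $\mathcal G$, and $M_\xi(B_1)\ge a\xi/2$. Given $0<\delta'<\min\{\delta,1/\rho_0\}$, take a continuous function $\vartheta(z,\rho)$ with values in $[0,1]$ and compact support in $\{z>0\}$, equal to $1$ for $\delta'\le z\le2$, $|\rho|\le1/\delta'$.

The function $n(\xi)=M_\xi(\vartheta B_1)$ is continuous. It vanishes for small $\xi$ and is nonnegative for $\xi\le\delta$, because $z\le\xi$ on the surface of integration. Moreover, $|B_1|\,\omega\le Cv^{1-\beta}$ on that surface. Hence $M_\xi((1-\vartheta)B_1)\to0$ as $\delta'\to0$, uniformly in $\xi$. We may thus fix $\delta'$ so that $n\ge0$ on $(0,2]$. We extend $n$ to a nonnegative continuous function with compact support in $(0,\infty)$.

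For $\rho>0$, let $\Xi=t+z/v$, so that $\Xi=\xi$ on the surface defining $M_\xi$. Set
\[
h=\vartheta B_1-h_1,\qquad h_1=(1+\gamma)\,\frac{n(\Xi)}{\Xi}\Big(\frac{z}{v\,\Xi}\Big)^{\gamma}\chi(\rho),
\]
where $\chi\in C_c(0,\infty)$ is nonnegative and $\int_0^1\chi\,\omega\,dv=1$. Then $M_\xi(h_1)=n(\xi)$, and $h/z^\gamma$ is continuous with compact support. Since $\int_0^1\omega\,dv=\infty$, we can take $\sup\chi$ as small as we wish. As $z\le v\,\Xi$, we may then assume that $0\le h_1\le1/8$. Finally,
\[
B-h=\eta d^2+(1-\vartheta)B_1+h_1,
\]
and $\vartheta=1$ on $T\setminus\mathcal G$. This proves \eqref{h}.

\smallskip
\noindent\textit{Step 4. Polynomial approximation.}
Let $\cP$ be the space of polynomials in $(t,z)$ whose coefficients are Schwartz functions of $\rho$. Given $\eta'>0$, the Weierstrass theorem and a partition of unity in $\rho$ provide $g_1\in\cP$ with $|g_1-h/z^\gamma|\le\eta'$ on $T$. Computing the moments of monomials, we see that
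\[
M_\xi(z^\gamma g_1)=\xi^{1+\gamma}Q(\xi)
\]
for some polynomial $Q$. Since $M_\xi(h)=0$ and $M_\xi(z^\gamma)=C\xi^{1+\gamma}$, we have $|Q|\le C\eta'$ on $[0,2]$.

Fix $\chi_1\in C_c^\infty(\log2,\infty)$ with $M_1(z^\gamma\chi_1)=1$, and let $g=g_1-\chi_1(\rho)\,Q(t+z/v)$. Then $g\in\cP$ and
\begin{equation}\label{g}
M_\xi(z^\gamma g)=0\qquad\forall\xi\in(0,2].
\end{equation}
On $T_1=T\cap\{t+z\le1\}$ we have $0\le t+z/v\le2$ wherever $\chi_1\ne0$. Therefore
\begin{equation}\label{g2}
|z^\gamma g-h|\le C\eta'z^\gamma\le C\eta'd^2\qquad\text{on }T_1,
\end{equation}
with $C$ independent of $\eta'$.

\smallskip
\noindent\textit{Step 5. Solving for the correction.}
Write $g=\sum_{j=0}^Jg^{(j)}(t,\rho)z^j$. We look for $q=\sum_{j=0}^Jq_j(t,\rho)z^j\in\cP$ such that
\[
L(z^\gamma q)=z^\gamma g,\qquad q=0\ \text{ for }t=0 .
\]
By \eqref{mon}, this amounts to
\[
(\partial_\rho-1-\lambda-j)\,\partial_tq_j=g^{(j)}-(j+1)(\gamma+j+1)\,q_{j+1},\qquad q_j(0,\rho)=0,
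\]
with $q_{J+1}=0$. The operator $\partial_\rho-1-\lambda-j$ is invertible on the Schwartz space, so these equations can be solved for $j=J,\dots,0$.

We apply \eqref{flux} to $z^\gamma q$, which is of class $C^2$ since $\gamma>2$, and let $\tau\to0$. With \eqref{g}, this gives
\[
0=M_\xi(z^\gamma g)=-\gamma\int_0^\xi(\xi-t)^\beta q_0(t,0)\,dt\qquad\forall\xi\in(0,2].
\]
The polynomial $q_0(\cdot,0)$ is thus zero, and consequently
\begin{equation}\label{q}
|q|\le Cd\qquad\text{on }T.
\end{equation}

This estimate allows us to remove the singularity at $z=0$. Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $k=z^\gamma q$ and $\zeta_\tau(z)=\zeta(z/\tau)$, and let $\kappa_1=\zeta_\tau k$, extended by $0$ for $z\le0$. For $z\ge0$,
\[
L\kappa_1-z^\gamma g=(\zeta_\tau-1)z^\gamma g+z\zeta_\tau''k+\zeta_\tau'\,(2zk_z-\beta k-zk_t).
\]
The first term is supported in $z\le2\tau$ and is bounded by $C\tau^{\gamma-2}z^2$. The other terms are supported in $\tau\le z\le2\tau$. There, by \eqref{q}, they are bounded by $C\tau^{\gamma-1}d\le C\tau^{\gamma-2}d^2$. We choose first $\eta'$ and then $\tau$ small. From \eqref{h} and \eqref{g2} we obtain
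\[
\tfrac\eta2\,d^2\le1-L(\kappa_0+\kappa_1)\le\tfrac32\qquad\text{on }T_1 .
\]

To treat $z<0$, set $k^*(t,z,\rho)=-k(1-t,-z,\rho)$ for any function $k$. Then $\kappa_0^*=\kappa_0$ and $(Lk^*)(t,z,\rho)=(Lk)(1-t,-z,\rho)$. Hence the smooth function
\[
\kappa=\kappa_0+\kappa_1+\kappa_1^*
\]
satisfies $\frac\eta2d^2\le1-L\kappa\le\frac32$ for all $t,s\in[0,1]$ and $\rho\in\RR$.

\smallskip
\noindent\textit{Step 6. Reduction to finitely many components.}
We go back to the variables $(t,s,\rho)$. Let $I=[-\delta_1,1+\delta_1]$ with $0<\delta_1\le\tau$. On $I^2\times\RR$, the function $\kappa$ vanishes for $t=0$ and $t=1$. If $\delta_1$ is small enough, then
\begin{equation}\label{fin}
c\,d^2\le1-L\kappa\le\tfrac74\quad\text{on }I^2\times\RR,\qquad L\kappa=1\ \text{ where }d=0 .
\end{equation}
Indeed, for $|z|\le\min\{\tau,\delta\}$ we have $\kappa=\kappa_0$ and \eqref{good} applies. Elsewhere we use uniform continuity.

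The function $\kappa$ and its derivatives tend to $0$ as $|\rho|\to\infty$. We can therefore cut $\kappa$ off for large $|\rho|$, keeping $|L\kappa|\le1/2$ where it is modified, and then extend it with a large period $\ell$. Property \eqref{fin} is preserved, with $|\rho|$ replaced by $\dist(\rho,\ell\ZZ)$ in the definition of $d$.

Let $\mathcal R$ be the space of finite sums of products $\alpha_1(t)\alpha_2(s)\alpha_3(\rho)$, where $\alpha_1,\alpha_2\in C^\infty(I)$ and $\alpha_3$ is a trigonometric polynomial of period $\ell$. It is dense in $C^\infty(I^2\times\RR/\ell\ZZ)$. For a smooth function $k$ and for each $t$, let $\Pi k$ be the Taylor polynomial of order $3$ of $k(t,\cdot,\cdot)$ at $(s,\rho)=(t,0)$, in the local coordinates $s-t$ and $\sin(2\pi\rho/\ell)$. The operator $\Pi$ is continuous on $C^\infty$ and takes values in $\mathcal R$.

Write $\kappa=t(1-t)k$, choose $k_n\in\mathcal R$ converging to $k$ in $C^\infty$, and set
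\[
\kappa^{(n)}=t(1-t)\big(k_n+\Pi(k-k_n)\big).
\]
The difference $\kappa^{(n)}-\kappa$ tends to $0$ in $C^\infty$, and its derivatives of order at most $3$ vanish where $d=0$. Thus $|L\kappa^{(n)}-L\kappa|\le o(1)\,d^2$. For $n$ large, we deduce from \eqref{fin} that
\[
-\tfrac78\le L\kappa^{(n)}\le1-c\,d^2,\qquad L\kappa^{(n)}=1\ \text{ where }d=0 .
\]
Since $\rho=\log r'-\log r$, the addition formulas give
\[
\kappa^{(n)}=\sum_{j=1}^mU_j(t,\log r)\,V_j(s,\log r'),
\]
where $U_j,V_j$ are smooth on $\Sigma$ and each $U_j$ contains the factor $t(1-t)$. Adding a zero component if necessary, we may assume $m\ge2$. By \eqref{L}, $F(\theta):G(\theta')=L\kappa^{(n)}$, and \eqref{sep} follows. This proves Proposition~\ref{Key}.

\medskip
It remains to construct the norm. The next lemma is a homogeneous version of the extension results of Ghomi~\cite{G} and Mooney--Savin~\cite[Lemma 2.1]{MS}.

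\begin{lemma}\label{ext}
Let $F,G:\Sigma\to\RR^{m\times2}$ be smooth maps satisfying \eqref{sep}. Then there exists an elliptic norm $H$ such that $H(F)=1$ and $DH(F)=G$ on $\Sigma_0=[0,1]\times(\RR/\ell\ZZ)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, the quadratic forms
\[
E_\theta(Z)=\big(G(\theta):Z\big)^2+\epsilon\,\big|Z-(G(\theta):Z)F(\theta)\big|^2
\]
are positive definite, uniformly in $\theta\in\Sigma$. Hence $E=\max_{\theta\in\Sigma}E_\theta$ is even, homogeneous of degree $2$ and uniformly convex. By \eqref{sep} and the smoothness of $F$ and $G$, for $\epsilon$ small we have
\[
E_\theta(F(\theta'))\le1-(c-C\epsilon)\dist(\theta,\theta')^2\le1-\tfrac c2\dist(\theta,\theta')^2,
\]
with equality for $\theta=\theta'$.

Let $\theta'\in\Sigma_0$. It is an interior point of $\Sigma$, and it is the unique maximum point of $\theta\mapsto E_\theta(F(\theta'))$, with a nondegenerate Hessian. By the implicit function theorem, $E$ is smooth near $F(\theta')$, and
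\[
E(F(\theta'))=1,\qquad DE(F(\theta'))=DE_{\theta'}(F(\theta'))=2G(\theta').
\]
So $E$ is smooth in a symmetric open cone $\mathcal O$ containing $F(\Sigma_0)$.

Let $\widetilde E(Z)=\int_{SO(2m)}E(AZ)\,\varrho(A)\,dA$, where $\varrho$ is a smooth probability density concentrated near the identity. The function $\widetilde E$ is even, homogeneous of degree $2$, smooth away from $0$, and uniformly convex with the same constant as $E$. As $\varrho$ concentrates, $\widetilde E\to E$ in $C^2_{\rm loc}(\mathcal O)$. Take a smooth even function $\chi$, homogeneous of degree $0$, supported in $\mathcal O$ and equal to $1$ near $F(\Sigma_0)$. If $\varrho$ is sufficiently concentrated, then $H^2=\widetilde E+\chi\,(E-\widetilde E)$ has a positive definite Hessian away from $0$ and agrees with $E$ near $F(\Sigma_0)$.
\end{proof}

Let $u,w$ be given by Proposition~\ref{Key} and $H$ by Lemma~\ref{ext}. In $\overline K\setminus\{0\}$ we have $H(\nabla u)=r^{\lambda-1}$, and
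\[
H(\nabla u)^{p-1}DH(\nabla u)=r^{(p-1)(\lambda-1)}G=r^{\mu-1}G=(\partial_2w,-\partial_1w).
\]
This field is divergence free. Since $U(0,\cdot)=U(1,\cdot)=0$, the map $u$ is a regular solution of \eqref{S}. The periodicity of $U$ gives \eqref{DSS}. \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{T3}.}
Let $K$ be the sector which coincides with $\Omega$ near $0$, and let $H$ and $u_0$ be given by Theorem~\ref{T2}. Away from the origin, the Hessian of $W_0=H^p/p$ is comparable to $|Z|^{p-2}\,\mathrm{Id}$. Take a cut-off function $\chi$ supported in $\{|Z|<1\}$ and equal to $1$ for $|Z|\le1/2$, and a mollifier $\varrho$ with small support. Then
\[
W=W_0+\chi\,(W_0*\varrho-W_0)
\]
is smooth, satisfies \eqref{W}, and agrees with $W_0$ for $|Z|\ge1$.

Let $\zeta$ be a cut-off function equal to $1$ near $0$, with small support. Set $u=\zeta u_0$ and $f=-\dive DW(\nabla u)$ in $\Omega$. Then $f$ is smooth in $\overline\Omega\setminus\{0\}$ and vanishes near the other vertices. It also vanishes near $0$, where $|\nabla u|\ge1$. Since $p(1-\lambda)<1$, we have $u\in W^{1,p}_0(\Omega;\RR^m)$, so $u$ is the solution of \eqref{D}.

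Near $0$, $|\nabla u|^{2/(1-\lambda)}$ is comparable to $|x|^{-2}$, which is not integrable. The remaining assertions follow from the embeddings $H^{1+\lambda}\subset W^{1,2/(1-\lambda)}$ and $W^{1,2}\subset L^q$ for all $q<\infty$. \qed

\medskip
\noindent\textit{Proof of Proposition~\ref{P4}.}
We may assume that $W(0)=0$ and $DW(0)=0$. For this proof, we move the origin so that $\overline{B_\delta(0)}\subset\Omega$, and we extend $u$ by $0$ to $\RR^2$. For $0<\epsilon<1$ and $|h|\le\delta\epsilon$, the map
\[
u_{\epsilon,h}(x)=(1+\epsilon)^{-1}u\big((1+\epsilon)x+h\big)
\]
vanishes outside $\Omega$, by convexity. Moreover $\int W(\nabla u_{\epsilon,h})\le\int W(\nabla u)$ and $\|u_{\epsilon,h}-u\|_{L^1}\le C\epsilon$. Its energy therefore exceeds the minimum by at most $C\epsilon$.

Let $\Psi=(1+|\nabla u|)^{(p-2)/2}\nabla u$. By \eqref{W},
\[
\int_{\RR^2}\big|\Psi\big((1+\epsilon)x+h\big)-\Psi(x)\big|^2dx\le C\epsilon .
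\]
Comparing this with the same inequality for $h=0$, we get $\|\Psi(\cdot+h)-\Psi\|_{L^2}^2\le C|h|$. Thus $\Psi\in H^s(\RR^2)$ for every $s<1/2$, and so $\Psi\in L^q$ for every $q<4$. Both assertions follow. \qed

\end{document}
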